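# Joint measurability of three arbitrary qubit observables through Fermat–Torricelli conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the joint measurability of three two-outcome qubit observables with arbitrary biases and Bloch vectors. The Fermat–Torricelli inequality of Pal and Ghosh is first imposed in every Lorentz frame of the space of qubit operators. This is sufficient unless an effect of one observable dominates an effect of another, and in that case a second Fermat–Torricelli inequality, in a Minkowski metric, completes the criterion. The proof classifies the extreme incompatibility witnesses and turns the criterion into explicit three-parameter families of 4×4 matrix inequalities. We also obtain exact criteria for any number of biased observables under a finitely checkable hypothesis, including a perimeter criterion in the coplanar case. Finally, we show that the Arthurs–Kelly interaction with suitable detector states approaches every jointly measurable unbiased family.

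## I. INTRODUCTION

Non-commuting sharp observables have no joint measurement, but sufficiently unsharp versions of them do. Deciding how much unsharpness is enough is nontrivial even for a qubit. There a two-outcome observable is described by a Bloch vector and by a bias, which is its mean value in the maximally mixed state.

Busch solved the problem for two unbiased observables [1], and two biased observables were treated in [2–4]. For three observables, Pal and Ghosh [5] found a necessary condition involving the Fermat–Torricelli (F-T) point of four vectors, and asked for a necessary and sufficient condition in the general case. Yu and Oh [6] proved that the F-T condition is sufficient when all biases vanish. Grinko and Uola [7] extended both statements to any number of observables. For coplanar unbiased observables the criterion has recently been reduced to a bound on the perimeter of a polygon [8,9]. The conditions of [5–9] do not contain the biases, and for biased observables they are only necessary. Sufficient conditions involving biases were given in [10].

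Any single instance can be decided by a semidefinite program [11]. Its dual ranges over all incompatibility witnesses [12] or, equivalently, over the matrix diamond [13]. This duality has been used to find the most incompatible qubit measurements [14,15], a question in which the biases can be set to zero. We use the same duality, together with the Minkowski geometry of qubit effects employed in [3]. The connection between incompatibility and optimisation over local filters is known from steering [16].

In this paper we determine which witnesses are needed when biases are present. For three observables each of them has a reflection symmetry. A timelike reflection leads to the inequality of [5] in a boosted frame, and a spacelike reflection leads to a new inequality. Together they answer the question of [5] with no restriction on the observables. Part of the argument works for any number of observables, and extends the exact criteria of [7–9] to biased families. We also answer a second question of [5], namely whether an Arthurs–Kelly scheme can approach the joint measurability bound in arbitrary directions.

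Section II contains notation and a lemma on witnesses. Section III treats $N$ observables. Section IV proves the main result for three observables (Theorems 3 and 4) and works out two orthogonal examples. Section V concerns the Arthurs–Kelly model.

## II. UNSHARP QUBIT OBSERVABLES AND THEIR WITNESSES

### A. Joint measurability

An observable with effects $\frac12(I\pm A_i)$ is identified with the operator

$$A_i=x_iI+\vec a_i\cdot\vec\sigma,\qquad |x_i|+\|\vec a_i\|\le1 .$$

The observables $A_1,\dots,A_N$, $N\ge2$, are jointly measurable if there are operators $G_\mu\ge0$, labelled by the vertices $\mu\in\{\pm1\}^N$ of the cube, such that

$$\sum_\mu G_\mu=I,\qquad \sum_\mu\mu_iG_\mu=A_i. \tag{1}$$

We call $A_i$ and $A_j$ *comparable* if $A_i+A_j$ or $A_i-A_j$ is semidefinite. This says that an effect of one is dominated by an effect of the other. In terms of the parameters, it says that $|x_i+sx_j|\ge\|\vec a_i+s\vec a_j\|$ for $s=1$ or $s=-1$.

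For vectors $\vec b_1,\dots,\vec b_N\in\mathbb R^3$ define

$$F(\vec b_1,\dots,\vec b_N)=\min\Big\{\sum_\mu\|\vec g_\mu\|:\ \sum_\mu\mu_i\vec g_\mu=\vec b_i\ \ \forall i\Big\}
=\max\Big\{\sum_i\vec y_i\cdot\vec b_i:\ \Big\|\sum_i\mu_i\vec y_i\Big\|\le1\ \ \forall\mu\Big\}. \tag{2}$$

The two expressions agree by duality of norms. Unbiased observables are jointly measurable if and only if $F(\vec a_1,\dots,\vec a_N)\le1$ [7,8]. For coplanar vectors, $F$ is one quarter of the perimeter of $\mathrm{conv}\{\pm\vec b_i\}$ [8], where a segment has perimeter twice its length.

For $N=3$ we can replace $(\vec g_\mu,\vec g_{-\mu})$ by $(\vec g_\mu-\vec g_{-\mu},0)$, so only the four vertices with $\mu_1\mu_2\mu_3=-1$ are needed. On these the constraints have the general solution $\vec g_\mu=\frac14(\sum_i\mu_i\vec b_i-\vec z)$. Hence

$$F(\vec b_1,\vec b_2,\vec b_3)=\frac14\min_{\vec z}\sum_{\mu_1\mu_2\mu_3=-1}\Big\|\sum_i\mu_i\vec b_i-\vec z\Big\|. \tag{3}$$

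The minimiser is the F-T point, and the condition of [5] reads $F(\vec a_1,\vec a_2,\vec a_3)\le1$.

### B. The Lorentz product

For Hermitian $X=xI+\vec x\cdot\vec\sigma$ and $Y=yI+\vec y\cdot\vec\sigma$ put

$$\langle X,Y\rangle=xy-\vec x\cdot\vec y,$$

so that $\langle X,X\rangle=\det X$. Orthogonality of operators will always refer to this product. For $X\ge0$ write $m(X)=\sqrt{\det X}$. We use the following standard facts.

- $X\ge0$ if and only if $\langle X,Y\rangle\ge0$ for all $Y\ge0$.
- For $X,Y\ge0$ one has $\langle X,Y\rangle\ge m(X)m(Y)$, and therefore $m(X+Y)\ge m(X)+m(Y)$.
- Two nonzero positive operators are orthogonal only if they are proportional and of rank one.
- The maps $X\mapsto KXK^\dagger$ with $\det K=1$ are the proper orthochronous Lorentz transformations. They preserve the product and positivity. They can bring a positive operator of determinant $1$ to $I$, and an operator of determinant $-1$ to $\sigma_3$. They can do both at once if the two operators are orthogonal.

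### C. Witnesses

A tuple $X=(X_0,\dots,X_N)$ of Hermitian operators is a *witness* if

$$Y_\mu:=X_0+\sum_i\mu_iX_i\ge0\quad\text{for all }\mu .$$

Its value on a family of observables is

$$W_X(A)=\langle X_0,I\rangle+\sum_i\langle X_i,A_i\rangle .$$

If (1) holds, then $W_X(A)=\sum_\mu\langle Y_\mu,G_\mu\rangle\ge0$. The witnesses form a closed pointed convex cone, so each of them is a finite sum of extreme ones.

**Lemma 1:** Suppose $A_1,\dots,A_N$ are not jointly measurable. Then there are $\eta\in(0,1)$, a joint observable $G$ of $\eta A_1,\dots,\eta A_N$, and an extreme witness $X$ such that

(i) $W_X(A)<0$;

(ii) $\langle Y_\mu,G_\mu\rangle=0$ for all $\mu$;

(iii) $X_0>0$, $\det X_0=1$, no $Y_\mu$ vanishes, and each $X_i$ with $i\ge1$ is zero or has negative determinant.

If all $A_i$ lie in $\mathcal R=\mathrm{span}_{\mathbb R}\{I,\sigma_1,\sigma_2\}$, then $G$ and $X$ can instead be chosen in $\mathcal R$, with $X$ extreme among the witnesses in $\mathcal R$.

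*Proof:* Let $\eta$ be the largest number in $[0,1]$ for which $\eta A$ is jointly measurable. It exists by compactness and is less than $1$. Measuring one observable at random and guessing the others shows that $\eta\ge1/N$. Let $G$ be a joint observable of $\eta A$.

Consider the convex cone of tuples $(\sum H_\mu,\sum\mu_1H_\mu,\dots,\sum\mu_NH_\mu)$ with all $H_\mu\ge0$. The point $(I,\eta A)$ lies on its boundary, and a supporting functional there is a nonzero witness vanishing at $\eta A$. Each of its extreme summands also vanishes at $\eta A$. Take one of them as $X$. This gives (ii). Since $X_0$ is the average of the $Y_\mu$, we have $\langle X_0,I\rangle>0$, and so

$$W_X(A)=(1-\eta^{-1})\langle X_0,I\rangle<0 .$$

Suppose $sX_i\ge0$ and $X_i\neq0$ for some $i\ge1$ and some sign $s$. Then

$$Y_\mu=Y_\mu\big|_{\mu_i=-s}+(1+s\mu_i)\,sX_i$$

splits $X$ into two witnesses. By extremality, $X$ is a positive multiple of the second. The value of the second is $\langle sX_i,I+sA_i\rangle\ge0$, contrary to (i). Thus every nonzero $X_i$ has negative determinant. By (i), at least one $X_i$ with $i\ge1$ is nonzero.

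If $Y_\mu=0$, positivity at the neighbouring vertices makes every $X_i$ semidefinite. If $X_0$ is singular, then $0\le X_0+X_i\le2X_0$ makes every $X_i$ a multiple of $X_0$. Both possibilities are excluded by the previous paragraph. Rescaling $X$ gives (iii).

Deleting the $\sigma_3$ component preserves positivity. So when the $A_i$ lie in $\mathcal R$, the whole argument can be carried out inside $\mathcal R$. ∎

## III. JOINT MEASUREMENT OF $N$ BIASED OBSERVABLES

### A. Necessary condition

For $u=\|\vec u\|<1$ let $L=\sqrt{I-\vec u\cdot\vec\sigma}$. The Bloch vector of $LA_iL$ is

$$\vec a_i(\vec u)=\vec a_i^{\,\parallel}+\sqrt{1-u^2}\;\vec a_i^{\,\perp}-x_i\vec u, \tag{4}$$

where $\parallel$ and $\perp$ refer to the direction of $\vec u$, and $\vec a_i(0)=\vec a_i$. Up to a common factor, (4) is the spatial part of the four-vector $(x_i,\vec a_i)$ in a frame moving with velocity $\vec u$.

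Let $G$ satisfy (1), and write $LG_\mu L=t_\mu I+\vec g_\mu\cdot\vec\sigma$. Then $\sum_\mu\mu_i\vec g_\mu=\vec a_i(\vec u)$ and $\sum_\mu\|\vec g_\mu\|\le\sum_\mu t_\mu=1$. Joint measurability therefore implies

$$F\big(\vec a_1(\vec u),\dots,\vec a_N(\vec u)\big)\le1\qquad\text{for all }\|\vec u\|<1. \tag{E}$$

The necessary conditions of [5,7] are the case $\vec u=0$.

### B. Sufficiency

**Lemma 2:** In the situation of Lemma 1, put $c_i=\langle X_0,X_i\rangle$ and $S=\{\mu:G_\mu\ne0\}$. Then $c\cdot\mu\le0$ for all $\mu\in S$. If $\sum_ic_iA_i=0$, then (E) fails at the point $\vec u$ defined by $X_0=\gamma(I+\vec u\cdot\vec\sigma)$.

*Proof:* For $\mu\in S$, property (ii) gives $\det Y_\mu=0$. Hence

$$0\le\det Y_{-\mu}=\det Y_\mu-4\,c\cdot\mu=-4\,c\cdot\mu .$$

Now apply the Lorentz transformation $K=X_0^{-1/2}=\sqrt\gamma\,L$. It sends $X_0$ to $I$ and $X_i$ to $c_iI+\vec y_i\cdot\vec\sigma$ for some $\vec y_i$. It sends $A_i$ to $\langle X_0,A_i\rangle I+\gamma\,\vec a_i(\vec u)\cdot\vec\sigma$. Positivity of $Y_\mu$ and $Y_{-\mu}$ gives $\|\sum_i\mu_i\vec y_i\|\le1-|c\cdot\mu|\le1$. Invariance of the product gives

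$$W_X(A)=\gamma\Big(1-\sum_i\vec y_i\cdot\vec a_i(\vec u)\Big)+\Big\langle X_0,\sum_ic_iA_i\Big\rangle. \tag{5}$$

If the last term vanishes, then $W_X(A)<0$ and (2) imply $F>1$ at $\vec u$. ∎

Let $\mathcal C_N$ be the finite set of directions in $\mathbb R^N$ that are perpendicular to $N-1$ linearly independent vertices of the cube. Up to permutations and signs, $\mathcal C_3$ consists of $(1,1,0)$, and $\mathcal C_4$ consists of $(1,1,0,0)$ and $(1,1,1,1)$.

**Theorem 1:** Suppose that none of the operators $\sum_ie_iA_i$, $e\in\mathcal C_N$, is both nonzero and semidefinite. Then $A_1,\dots,A_N$ are jointly measurable if and only if (E) holds.

*Proof:* Necessity was shown above. Suppose the observables are not jointly measurable, and take $c$ and $S$ from Lemma 2. Consider the vectors $e\in\mathbb R^N$ such that, for every vertex $\mu$, the number $e\cdot\mu$ is zero or has the sign of $c\cdot\mu$. They form a pointed polyhedral cone containing $c$. On each extreme ray of this cone, $N-1$ independent constraints are active, so the ray belongs to $\mathcal C_N$.

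For such a ray $e$ we have $e\cdot\mu\le0$ on $S$. Therefore

$$\eta\sum_ie_iA_i=\sum_{\mu\in S}(e\cdot\mu)\,G_\mu\le0 .$$

By hypothesis this operator is zero. Since $c$ is a nonnegative combination of the extreme rays, $\sum_ic_iA_i=0$. By Lemma 2, (E) fails. ∎

The hypothesis holds whenever $|\sum_ie_ix_i|<\|\sum_ie_i\vec a_i\|$ for all $e\in\mathcal C_N$. For generic Bloch vectors this is an explicit open set of biases around zero. The hypothesis also holds whenever some full-rank state gives every $A_i$ mean zero, which includes all unbiased families.

### C. Coplanar Bloch vectors

In a plane only pairs need to be tested, whatever the value of $N$.

**Theorem 2:** Let $\vec a_1,\dots,\vec a_N$ lie in a plane through the origin, and suppose no two of the observables are comparable. Then they are jointly measurable if and only if

$$\text{perimeter of }\ \mathrm{conv}\{\pm\vec a_1(\vec u),\dots,\pm\vec a_N(\vec u)\}\le4$$

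for every $\vec u$ in the open unit disc of that plane.

*Proof:* Necessity follows from (E) and the perimeter formula for $F$. For the converse, rotate so that all $A_i\in\mathcal R$. Suppose they are not jointly measurable, and take $X$ and $G$ in $\mathcal R$ from Lemma 1. Let $J=\{i\ge1:X_i\ne0\}$ and $n=|J|$. A single observable violates no witness, so $n\ge2$.

For $\mu\in S$, the operators $G_\mu$ and $Y_\mu$ are positive multiples of $I+\hat r_\mu\cdot\vec\sigma$, for a point $\hat r_\mu$ of the unit circle. For $i\in J$ we have $\det X_i<0$. So the function $\hat r\mapsto\langle X_i,I+\hat r\cdot\vec\sigma\rangle$ changes sign at exactly two points of the circle, the ends of a chord.

Let $\mu'$ be $\mu$ with the $i$-th sign reversed. Then

$$0\le\langle Y_{\mu'},G_\mu\rangle=-2\mu_i\langle X_i,G_\mu\rangle .$$

Equality would make $Y_{\mu'}$, and hence $X_i$, a multiple of $G_\mu$, which is impossible. Thus $\hat r_\mu$ is not an end of the $i$-th chord, and the two sides of that chord correspond to the two values of $\mu_i$.

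For distinct $i,j\in J$, all four values of $(\mu_i,\mu_j)$ occur in $S$. Indeed, if $(s,t)$ were missing, then $\eta(sA_i+tA_j)=\sum_\mu(s\mu_i+t\mu_j)G_\mu\le0$ and the pair would be comparable. It follows that any two of the chords cross in the interior of the disc, and that each of the four arcs they cut out contains some $\hat r_\mu$.

The $2n$ ends are therefore distinct, and the two ends of each chord are $n$ steps apart in cyclic order. They divide the circle into $2n$ arcs, and arcs $n$ steps apart lie on opposite sides of every chord. Each arc is bounded by ends of two different chords. It is thus one of the four arcs of that pair, and so contains some $\hat r_\mu$.

Consequently, for every $\mu\in S$ there is $\nu\in S$ with $\nu_i=-\mu_i$ for all $i\in J$. Since $c_i=0$ outside $J$, Lemma 2 forces $c\cdot\mu=0$ on $S$. Hence $\sum_ic_iA_i=0$, and (E) fails at the point $\vec u$ of Lemma 2. This point lies in the plane because $X_0\in\mathcal R$. ∎

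## IV. JOINT MEASUREMENT OF THREE ARBITRARY QUBIT OBSERVABLES

Throughout this section $N=3$ and $\{i,j,k\}=\{1,2,3\}$. By (3), condition (E) is the F-T inequality for the vectors (4).

### A. A second necessary condition

For Hermitian $U$ with $\det U=-1$, let $\pi_UX=X+\langle U,X\rangle U$ be the projection onto $U^\perp$. For $Z\in U^\perp$ and $s,t=\pm1$ define

$$B_{st}=\pi_U(I+sA_i+tA_j)+st\,Z .$$

We say that condition (L) holds for the pair $\{i,j\}$ if, for every such $U$, there is $Z\in U^\perp$ for which all four $B_{st}$ are positive semidefinite and

$$\sum_{s,t}m(B_{st})\ge4\,|\langle U,A_k\rangle|. \tag{L}$$

Joint measurability implies (L) for every pair. To see this, label the joint effects as $G_{st\pm}$ according to $(\mu_i,\mu_j,\mu_k)$, and choose $Z=\pi_U\sum_\mu\mu_i\mu_jG_\mu$. Then $B_{st}=4\pi_U(G_{st+}+G_{st-})$.

In a frame where $U=\sigma_3$, one sees that $G\ge0$ implies $\pi_UG\ge0$ and $m(\pi_UG)\ge|\langle U,G\rangle|$. Superadditivity of $m$ now gives

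$$\sum_{s,t}m(B_{st})\ge4\sum_\mu|\langle U,G_\mu\rangle|\ge4\,|\langle U,A_k\rangle| .$$

### B. Geometric interpretation

In (E) the operators are projected along a timelike direction onto a Euclidean three-space. The smallest sum of distances from a point to four given points is then bounded above.

In (L) they are projected along a spacelike direction onto a $(2+1)$-dimensional Minkowski space. There $m(B_{st})$ is the proper time between $Z$ and the point $-st\,\pi_U(I+sA_i+tA_j)$. Two of these four points lie in the past of $Z$ and two in its future. The largest sum of the four proper times is bounded below, and the maximising $Z$ plays the part of the F-T point.

### C. Sufficiency

**Lemma 3:** Let $X$ be an extreme witness satisfying (iii) of Lemma 1, and put $f(\mu)=\det Y_\mu$. Then one of the following holds.

(a) $f$ vanishes outside a pair of antipodal vertices, and $X_0$ is orthogonal to $X_1,X_2,X_3$.

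(b) $f$ is positive exactly at the two ends of an edge, in some direction $k$. Moreover $X_k\neq0$, and $X_k$ is orthogonal to $X_0,X_i,X_j$.

*Proof:* We begin with an observation.

(∗) There is no pair consisting of a rank-one $P\ge0$ and a nonzero affine function $\ell$ such that $\ell(\mu)P$ is a multiple of $Y_\mu$ at every zero of $f$.

If there were, then $Y_\mu\pm\epsilon\,\ell(\mu)P\ge0$ at all vertices for small $\epsilon$. Extremality would make $X$ proportional to this perturbation. Then $X_0$ would be a multiple of $P$, contrary to (iii).

Next, expand

$$f(\mu)=\sum_{r=0}^3\det X_r+2\sum_{r=1}^3\langle X_0,X_r\rangle\mu_r+2\sum_{1\le r<r'\le3}\langle X_r,X_{r'}\rangle\mu_r\mu_{r'}. \tag{6}$$

There is no cubic term, so

$$\sum_{\mu_1\mu_2\mu_3=1}f(\mu)=\sum_{\mu_1\mu_2\mu_3=-1}f(\mu). \tag{7}$$

Since $f\ge0$, it either vanishes identically or is positive at vertices of both parities.

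Suppose $f$ is positive at three or more vertices, and choose three of them that are not all of one parity. The remaining five vertices contain all zeros of $f$. They consist of two vertices $\alpha,\beta$ of one parity and three vertices of the other parity.

The four vertices of that other parity split into two pairs. One pair completes $\alpha,\beta$ to a face of the cube. The other pair is $-\alpha,-\beta$, which completes $\alpha,\beta$ to a diagonal rectangle. Any three of these four vertices contain one of the two pairs. So four of our five vertices lie in a plane $\ell=0$.

Call the fifth vertex $\nu$. Take $P=Y_\nu$ if $f(\nu)=0$, and any rank-one $P\ge0$ otherwise. This contradicts (∗).

By (7), the remaining possibilities are that $f\equiv0$, or that $f$ takes equal positive values at exactly two vertices of opposite parity. Two such vertices are antipodal or adjacent. If $f\equiv0$ or the two vertices are antipodal, then $f$ is even, and (6) gives (a). If they are adjacent in direction $k$, then $f$ does not depend on $\mu_k$, and (6) gives the orthogonality in (b).

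Finally, suppose that $X_k=0$ in the last case. Then $Y_\mu$ depends only on $(\mu_i,\mu_j)$, and it is singular at exactly three corners of that square. Let $\ell$ be a nonzero affine function of $(\mu_i,\mu_j)$ vanishing at two of these corners, and let $P$ be the value of $Y$ at the third. This again contradicts (∗). ∎

**Theorem 3:** Three two-outcome qubit observables are jointly measurable if and only if (E) holds and (L) holds for every comparable pair among them. In particular, (E) alone decides the question when no two of them are comparable.

*Proof:* Necessity has been shown. Suppose the observables are not jointly measurable, and take $\eta,G,X$ from Lemma 1. In case (a) of Lemma 3 we have $c=0$, so (E) fails by Lemma 2.

In case (b), let the edge be $(\mu_i,\mu_j)=(s_0,t_0)$. On this edge $Y_\mu>0$, so $G_\mu=0$. Hence

$$\eta(s_0A_i+t_0A_j)=\sum_\mu(s_0\mu_i+t_0\mu_j)G_\mu\le0,$$

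and the pair $\{i,j\}$ is comparable.

Write $X_k=\kappa U$ with $\kappa>0$ and $\det U=-1$, and put $M_{st}=X_0+sX_i+tX_j$. Each $M_{st}$ lies in $U^\perp$. It is positive, being the average of two of the $Y_\mu$, and $\det M_{st}=f+\kappa^2\ge\kappa^2$. Also $\sum_{s,t}st\,M_{st}=0$. If (L) held for this pair and this $U$, we would obtain

$$W_X(A)=\frac14\sum_{s,t}\langle M_{st},B_{st}\rangle+\kappa\langle U,A_k\rangle\ \ge\ \frac\kappa4\sum_{s,t}m(B_{st})-\kappa|\langle U,A_k\rangle|\ \ge\ 0 .$$

This contradicts Lemma 1, so (L) fails for a comparable pair. ∎

### D. Matrix form of the criterion

The F-T points can be eliminated altogether. For $\vec v$ in the $xy$-plane put

$$d(\vec v)=\sqrt{1+v^2}-1,\qquad D(\vec v)=d(\vec v)I+\vec v\cdot\vec\sigma .$$

**Theorem 4:** Three two-outcome qubit observables are jointly measurable if and only if they satisfy the following two sets of inequalities.

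For every parallelepiped with vertices $\sum_r\mu_r\vec y_r$ that lies in the unit ball and has at least six vertices on the sphere,

$$I\otimes I+\sum_{r=1}^3A_r\otimes\vec y_r\cdot\vec\sigma\ge0. \tag{8}$$

Degenerate parallelepipeds are allowed, with vertices counted by their labels $\mu$.

For every $k$, all signs $s,t$, and all $\vec v,\vec w$ in the $xy$-plane with $\vec v\cdot\vec w\le d(\vec v)\,d(\vec w)$,

$$I\otimes I+\frac{I+sA_i}2\otimes D(\vec v)+\frac{I+tA_j}2\otimes D(\vec w)+A_k\otimes\sigma_3\ge0. \tag{9}$$

Up to rotations of the second qubit, each family has three continuous parameters.

*Proof:* Put $A_0=I$. Both left-hand sides have the form $\sum_{r=0}^3A_r\otimes\tilde X_r$, where respectively

$$\tilde Y_\mu=I+\sum_r\mu_r\,\vec y_r\cdot\vec\sigma,\qquad
\tilde Y_\mu=I+\frac{1+s\mu_i}2D(\vec v)+\frac{1+t\mu_j}2D(\vec w)+\mu_k\sigma_3 .$$

The first is a witness by assumption. The second has positive trace. Its determinant equals $2\big(d(\vec v)d(\vec w)-\vec v\cdot\vec w\big)$ on the edge $(\mu_i,\mu_j)=(s,t)$ and is zero elsewhere, so it too is a witness. If (1) holds, the left-hand sides equal $\sum_\mu G_\mu\otimes\tilde Y_\mu\ge0$.

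Conversely, suppose the observables are not jointly measurable, and take $X$ from Lemma 1. In case (a) of Lemma 3, bringing $X_0$ to $I$ produces a witness of the first form.

In case (b), let the edge be $(s,t)$, and rescale $X$ so that $\det X_k=-1$. Then $M_{-s,-t}$, $M_{s,-t}$ and $M_{-s,t}$ have determinant $1$. Bring $M_{-s,-t}$ to $I$ and $X_k$ to $\sigma_3$. The other two become positive elements of $\mathcal R$ with determinant $1$, so they equal $I+D(\vec v)$ and $I+D(\vec w)$. This is the second form, and the constraint on $\vec v,\vec w$ follows from $f\ge0$.

Thus $X_r=K\tilde X_rK^\dagger$ up to a common positive factor. The singlet state $\psi^-$ satisfies $\langle\psi^-|A\otimes B|\psi^-\rangle=\langle A,B\rangle$. So the expectation of $\sum_rA_r\otimes\tilde X_r$ in the vector $(I\otimes K^\dagger)\psi^-$ is a positive multiple of $W_X(A)$, which is negative. ∎

The next lemma shows that all nondegenerate members of these families are needed.

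**Lemma 4:** Let $X$ be a witness with $X_0,\dots,X_3$ linearly independent. Suppose $Y_\mu$ is singular on a set $S$ of six vertices whose complement is an antipodal pair or an edge. Let $A$ have a joint observable with $G_\mu=w_\mu Y_\mu$, $w_\mu>0$, on $S$ and $G_\mu=0$ elsewhere. Then the witnesses vanishing at $A$ are exactly the nonnegative multiples of $X$.

*Proof:* Clearly $W_X(A)=0$. If $W_{X'}(A)=0$, then $Y'_\mu=\lambda_\mu Y_\mu$ on $S$. The set $S$ is the union of three rectangles, any two of which share two vertices. On each rectangle, the only linear relation among the four $Y_\mu$ is that the two diagonals have equal sums. The $Y'_\mu$ obey the same relation, so $\lambda_\mu$ is constant on each rectangle and hence on $S$. Since $S$ affinely spans $\mathbb R^3$, we get $X'=\lambda X$. ∎

Every linearly independent witness of Theorem 4 meets these hypotheses after a Lorentz transformation and a rescaling that make $\sum_{\mu\in S}Y_\mu=I$. Each face of the cube contains at least two vertices of $S$, so $I\pm A_r>0$. For small $\epsilon>0$, the triple $(1+\epsilon)A$ therefore consists of observables, and it violates $X$.

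Witnesses normalised by $\langle X_0,I\rangle=1$ form a compact set. Any closed subset omitting the ray of $X$ is uniformly positive at $A$, and so fails to detect $(1+\epsilon)A$ for small $\epsilon$.

### E. Mutually orthogonal Bloch vectors

For orthogonal Bloch vectors the condition of [5] is $\sum_r\|\vec a_r\|^2\le1$, whatever the biases. Two examples show how the exact bound differs.

*Equal biases.* Let $A_r=xI+a\sigma_r$ with $a\ge0$ and $|x|+a\le1$. These observables are jointly measurable if and only if

$$x^2+a^2+\frac{2a}{\sqrt3}\le1. \tag{10}$$

Put $h=a/\sqrt3$ and $\hat n=(1,1,1)/\sqrt3$, and take $\vec y_r=\hat e_r/\sqrt3$ in (8). On the span of the singlet and the triplet state with zero spin along $\hat n$, the determinant of (8) is $(1-3h)(1+h)-x^2$. Its nonnegativity is (10).

For the converse we may assume $x\ge0$, because relabelling all outcomes and reversing all Bloch vectors both preserve joint measurability. The region to be covered is the convex hull of $(x,a)=(0,0)$, $(1,0)$ and the arc on which (10) is an equality with $0\le x\le1/\sqrt3$. The two points are trivially jointly measurable.

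On the arc put $\alpha=(1-h-x)/2$ and $\beta=(1-h+x)/2$. Then $\alpha\beta=h^2$ and $0<\alpha\le h\le1/3$. Also $\beta\le2/3$, since $\beta$ increases along the arc and equals $2/3$ at its end. In an eigenbasis of $\hat n\cdot\vec\sigma$,

$$\frac{I+A_r}{2}=\begin{pmatrix}1-\alpha&\bar z_r\\ z_r&\beta\end{pmatrix},\qquad |z_r|^2=\frac{h^2}2,\qquad z_1+z_2+z_3=0 .$$

Let $G^{(r)}$ be the effect of the outcome whose only minus sign is in place $r$. Set

$$G^{(r)}=\begin{pmatrix}\alpha&-\bar z_r\\-z_r&\beta/2\end{pmatrix},\qquad G_{+++}=\begin{pmatrix}1-3\alpha&0\\0&0\end{pmatrix},\qquad G_{---}=\begin{pmatrix}0&0\\0&1-3\beta/2\end{pmatrix},$$

and let the other three effects vanish. These operators are positive and satisfy (1).

*A case where (L) is needed.* Let

$$A_1=\frac{-19I+12\sigma_1}{32},\qquad A_2=\frac{-19I+12\sigma_2}{32},\qquad A_3=a\sigma_3,\quad 0\le a\le1 .$$

Put $E_{1,2}=(I+A_{1,2})/2$ and $E_0=I-E_1-E_2$. Then $m(E_1)=m(E_2)=5/64$ and $m(E_0)=34/64$. With $M_r=E_r/m(E_r)$,

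$$M_1+M_2-M_0=\frac{347I+234\sigma_1+234\sigma_2}{85},\qquad \det(M_1+M_2-M_0)=\frac{10897}{7225}>1 .$$

Assign $M_0$, $M_1$, $M_2$ and $M_1+M_2-M_0$ to $(\mu_1,\mu_2)=(-,-)$, $(+,-)$, $(-,+)$ and $(+,+)$ respectively, and add $\mu_3\sigma_3$. This defines a witness with value $\sum_rm(E_r)-a=11/16-a$.

At $a=11/16$, the six effects $\frac12m(E_r)(M_r\pm\sigma_3)$ form a joint observable. The exact bound is therefore $a\le11/16$, while the condition of [5] allows $a\le\sqrt{23/32}\approx0.85$.

By (2) and (5), condition (E) follows from the nonnegativity of the witnesses with $c=0$. These form a closed set. The witness above is not in that set, since its function $f$ is not even. By Lemma 4, (E) still holds for $a$ slightly above $11/16$. Thus (L) cannot be removed from Theorem 3.

## V. ARTHURS–KELLY MODEL

In the model of [5], the qubit is coupled to two or three detectors by $V=\exp(i\vec q\cdot\vec\sigma)$, and the detector momenta $\vec p$ are then measured. With symmetric Gaussian detector states and readout of the signs of $\hat a\cdot\vec p$ and $\hat b\cdot\vec p$, the sharpness reported there is at most about $0.63$. The bound for directions at an angle $\theta\in(0,\pi)$ is $(\cos\frac\theta2+\sin\frac\theta2)^{-1}$, which is at least $1/\sqrt2$.

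The gap can be closed by changing the detector state. We use the known fact that joint measurements of unbiased observables can be made by choosing a sharp measurement at random (see [17]). Correlated probes were used for position and momentum in [18], and a limit of probe states was used to measure the spin direction in [19].

**Theorem 5:** Let $\vec a_1\cdot\vec\sigma,\dots,\vec a_N\cdot\vec\sigma$ be jointly measurable. There are detector states $\psi_R$ and a fixed partition of momentum space such that the marginals of the resulting measurement differ from $\vec a_i\cdot\vec\sigma$ by $O(1/R)$ in norm. For two directions $\hat a,\hat b$, the sharpness $(\cos\frac\theta2+\sin\frac\theta2)^{-1}$ is approached with two detectors and the sign readout above.

*Proof:* Since $F\le1$, we can write $\vec a_i=\sum_kw_k\mu_i^{k}\hat n_k$, with probabilities $w_k$, vertices $\mu^k$ and unit vectors $\hat n_k$. Any unused weight is placed on two cancelling terms.

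Let $\phi$ be a normalised Schwartz function whose momentum support lies in the ball of radius $\delta<1$ about zero. Choose vectors $\vec p_k$ at mutual distances greater than $4$, and set

$$\psi_R(\vec q)=\sum_k\sqrt{w_k}\,e^{i\vec p_k\cdot\vec q}\,\phi(\vec q-R\hat n_k).$$

The terms have disjoint momentum supports, so $\psi_R$ is normalised.

For $\vec q=R\hat n+\vec y$ with $y\le R/2$, we have $0\le q-\hat n\cdot\vec q\le y^2/R$ and $\|\hat q-\hat n\|\le2y/R$. For $y>R/2$, two unitaries differ by at most $2<4y/R$. So in all cases

$$\big\|e^{i\vec q\cdot\vec\sigma}-e^{i(\hat n\cdot\vec q)\,\hat n\cdot\vec\sigma}\big\|\le\frac{y^2+4y}R .$$

It follows that, uniformly in the qubit state $\chi$,

$$V(\psi_R\otimes\chi)=\sum_{k,\pm}\sqrt{w_k}\,e^{i(\vec p_k\pm\hat n_k)\cdot\vec q}\,\phi(\vec q-R\hat n_k)\otimes\frac{I\pm\hat n_k\cdot\vec\sigma}2\,\chi+O(1/R). \tag{11}$$

The terms of the sum have momenta in disjoint balls of radius $\delta$ about $\vec p_k\pm\hat n_k$. Assign the outcome $\pm\mu^k$ to the corresponding ball, and any outcome to the rest of momentum space. Up to $O(1/R)$, the balls have effects $\frac12w_k(I\pm\hat n_k\cdot\vec\sigma)$. The marginals are therefore $\vec a_i\cdot\vec\sigma+O(1/R)$.

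For two directions, work in their plane and take

$$\hat n_{1,2}=\frac{\hat a\pm\hat b}{\|\hat a\pm\hat b\|},\qquad w_1:w_2=\cos\tfrac\theta2:\sin\tfrac\theta2,\qquad \vec p_k=0,\qquad \delta<\min\big(\cos\tfrac\theta2,\sin\tfrac\theta2\big).$$

The four balls about $\pm\hat n_1,\pm\hat n_2$ lie in the four sign sectors, with $\mu^1=(+,+)$ and $\mu^2=(+,-)$. Equation (11) still holds, and it shows that $\|\psi_R\|=1+O(1/R)$. After normalisation, the limiting Bloch vectors are $w_1\hat n_1\pm w_2\hat n_2$. These are $\hat a$ and $\hat b$ divided by $\cos\frac\theta2+\sin\frac\theta2$. ∎

## VI. CONCLUSIONS

Joint measurability of three arbitrary two-outcome qubit observables is decided by two F-T conditions. The Euclidean one is the inequality of Pal and Ghosh taken in all Lorentz frames. The Minkowskian one is required only for comparable pairs, and it cannot be dispensed with. Through the correspondence between joint measurability and steering [20], Theorem 4 also gives a complete set of steering criteria for three two-outcome settings and a trusted qubit, without the unbiasedness assumption of [7].

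The criterion is not a single closed formula of the kind known for two observables. It retains three continuous parameters, and Lemma 4 shows that a description by witnesses cannot avoid them. For $N\ge4$, Theorems 1 and 2 are exact only under their stated hypotheses, and a classification of the remaining extreme witnesses is open. We also do not know whether the Arthurs–Kelly interaction can approach every jointly measurable biased family.
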